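\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LWE}{\mathsf{LWE}}
\newcommand{\HQP}{\mathsf{HQP}}
\newcommand{\Sim}{\mathsf{Sim}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}[1]{\lfloor #1\rceil}
\newcommand{\tn}[1]{\|#1\|_{\T}}
\DeclareMathOperator{\dist}{dist}

\title{\bf The Hard Phase of Pooled Data:\\ A Reduction from Lattice Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A population is divided into $n$ groups of $b$ individuals, and we observe the exact category histograms of $m=\kappa n$ random dense pools of groups. When $b=n^{\eps}$, these data determine the histogram of every group as soon as $\kappa>5\eps$. We prove that if the Learning With Errors (LWE) problem is hard, then at every rate $\kappa<1$ no polynomial-time algorithm has asymptotically smaller error than least squares. This is also the error predicted by the State Evolution of message passing. Under subexponential LWE the result holds for polylogarithmic $b$, and the hard phase extends from $O(n\log\log n/\log n)$ pools to any constant fraction of $n$. The design is a random $0/1$ matrix, and there is no noise and no modulus. We also show that a lattice assumption is necessary. Finally, for every $b=n^{o(1)}$, decoders tailored to the design have subexponential size at every rate, and polynomial size when $\kappa>1/2$. Hardness for bounded $b$, including $b=1$, remains open.
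\end{abstract}

\section{Introduction}
Pooled measurements are used when reading individual records is expensive or intrusive. A laboratory mixes DNA samples and counts alleles in the mixture; an agency publishes counts for unions of census blocks. An exact count carries on the order of $\log n$ bits, so far fewer than $n$ random pools determine $n$ records. Finding the records is another matter. El Alaoui, Ramdas, Krzakala, Zdeborov\'a and Jordan~\cite{AMP} found that Approximate Message Passing (AMP) needs a number of pools linear in $n$. They suggested that decoding may be computationally hard in between, and that this could be useful for privacy. We prove such a hardness statement, against all polynomial-time algorithms, when the pooled records are small groups of individuals.

\subsection{The setting}
Fix $\alpha,\kappa\in(0,1)$ and a probability vector $\pi\in\R^d$ with positive entries, $d\ge2$. Let $m=\lfloor\kappa n\rfloor$. A \emph{Bernoulli matrix} has independent entries equal to $1$ with probability $\alpha$ and to $0$ otherwise. The pools are the rows of an $m\times n$ Bernoulli matrix $A$. The signal is an integer matrix $X$ with $n$ i.i.d.\ rows, independent of $A$, and we observe
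\[
A\qquad\text{and}\qquad Y=AX .
\]
We consider two laws for the rows, with an integer parameter $1\le b\le n$.
\begin{itemize}
\item In the \emph{histogram model}, a row is the histogram of $b$ independent draws from $\pi$. The case $b=1$ is the Histogram Query Problem ($\HQP$) studied in~\cite{AMP}, with i.i.d.\ categories.
\item In the \emph{additive model}, a row is a single integer, uniform on $\{0,\dots,b\}$. The observations are then exact answers to random subset-sum queries, the queries used in reconstruction attacks~\cite{DN}.
\end{itemize}

An algorithm is \emph{efficient} if it is a randomized circuit of size $n^{O(1)}$, chosen before $A$ and $X$ are drawn. This includes all polynomial-time algorithms. Real numbers are handled with polynomially many bits, which causes only negligible errors. Negligible means $n^{-\omega(1)}$, and w.h.p.\ means with probability $1-o(1)$. Constants $c,C>0$ depend only on the fixed parameters and may change from line to line.

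\subsection{Prior work}
\paragraph{Information-theoretic aspect}
Erd\H{o}s and R\'enyi~\cite{ER} showed that $\Theta(n/\log n)$ random subset sums determine a binary vector. The $\HQP$ was introduced in~\cite{WHLC}. Its threshold is of the same order, and its leading constant was determined in~\cite{IT,SC}.

\paragraph{Algorithmic aspect}
The State Evolution (SE) equations of~\cite{AMP} were made rigorous in~\cite{TPSV}. Spatially coupled designs allow efficient decoding from fewer pools~\cite{HM,TPV}, but they are not i.i.d. Lattice reduction decodes noiseless measurements with continuous weights~\cite{GZ}; it relies on a precision that $0/1$ weights do not provide. In related models, AMP is known to be optimal within restricted classes, such as first-order methods~\cite{CMW} and low-degree polynomials~\cite{FJSW}. Such results do not exclude algorithms that exploit exact integer arithmetic.

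\paragraph{Cryptographic aspect}
LWE is at least as hard as worst-case lattice problems~\cite{Reg,BLPRS}. It yields one-way linear maps on small integers, for uniform matrices modulo a large number~\cite{MP}. Its continuous variant~\cite{BRST,GVV22} has been applied to Gaussian estimation problems. For sparse regression, \cite{GVV24} proves hardness for ill-conditioned designs, and for essentially isotropic Gaussian designs in the non-identifiable regime. A proposed reduction to a non-modular Gaussian channel was shown to be incomplete; see~\cite{Li}. For integer matrices, it is shown in~\cite{AGHS,AR,GLWYZ} that measurements of a sufficiently wide discrete Gaussian vector are \emph{statistically} close to rounded Gaussian measurements. In that regime the vector is not identifiable. We know of no earlier reduction from a standard assumption to exact random $0/1$ measurements in the identifiable regime.

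\subsection{Contributions}
Our main result, Theorem~\ref{thm:mse}, determines the best error achievable efficiently in the histogram model. Under LWE, for $b\ge n^{\eps}$ and every $\kappa<1$, the optimal squared error per group on category $r$ is
\[
(1-\kappa+o(1))\,b\,\pi_r(1-\pi_r).
\]
Under subexponential LWE the same holds for $b\ge(\log n)^{C}$. The theorem also rules out efficient recovery in the additive model. In contrast, unbounded computation achieves zero error from $O(n\log(b+1)/\log n)$ pools.

The result follows from a general principle (Theorem~\ref{thm:frac} and Corollary~\ref{cor:sim}). Take any real vector, perturb it by a narrow Gaussian, and round it. The exact pooled sums of the rounded vector can then be simulated, for efficient observers, from the pooled sums of the unrounded one. Integrality makes the signal identifiable, but it is of no computational help.

The main difficulty is that the design and the observations must both be exact integers. Rounding a Gaussian design would perturb each observation by $\sqrt n$ or more, which erases most of its digits. We instead transport an LWE instance to the torus defined by the kernel of a Bernoulli matrix, and hide it in additional Bernoulli columns.

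In the other direction, Theorem~\ref{thm:upper} shows that an efficient algorithm for worst-case lattice decoding would decode pooled data at rates near one. Thus a lattice assumption cannot be avoided. The same theorem gives unconditional subexponential decoders for a preprocessed design, and this part includes the original case $b=1$. We do \emph{not} prove hardness for $b=1$, or for any bounded $b$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Learning With Errors and the reduction}
This section states the assumption and proves the simulation principle. Let $\T=\R/\Z$. We write $\mathcal P\approx\mathcal Q$ if every efficient algorithm distinguishes the two laws with advantage $o(1)$.

\subsection{The LWE assumption}
Let $\ell=\ell(n)$ be an integer with $\log n\le\ell\le n^{1/10}$.

\paragraph{Assumption $\LWE(\ell)$}
\emph{For every constant $C$ there is an odd prime $q=q(n)\le n^{O(1)}$ with the following property. Let $B\in\Z_q^{n\times\ell}$, $t\in\Z_q^{\ell}$ and $u\in\T^n$ be uniform, and let $e\sim\N(0,n^{-2C}I)$. Every efficient algorithm distinguishes $(B,\,Bt/q+e\bmod1)$ from $(B,u)$ with advantage at most $1/n$, for all large $n$.}

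\medskip
For $\ell=\lfloor n^{\eps}\rfloor$, this is the standard assumption that LWE with polynomial modulus and inverse-polynomial noise is hard for polynomial-size circuits. The standard subexponential assumption allows the circuit size, modulus, inverse noise and inverse advantage to reach $2^{\ell^{c}}$. It implies $\LWE(\ell)$ for $\ell=\lceil(\log n)^{2/c}\rceil$. In both cases, by Regev's theorem~\cite{Reg}, a violation would give quantum circuits of size $n^{O(1)}$ that approximate the length of the shortest vector of every $\ell$-dimensional lattice within a factor $n^{O(1)}$, for infinitely many $n$.

We use the following consequence. Its proof, which follows~\cite{GKPV}, is in Appendix~\ref{app}.

\begin{lemma}\label{lem:sign}
Assume $\LWE(\ell)$. Let $k=\lceil\ell\log^2n\rceil$, $N\le n$, and $\beta=n^{-C}$ for any constant $C$. Let $U\in\T^{N\times k}$, $u\in\T^N$ and $s\in\{\pm1\}^k$ be uniform, and let $e\sim\N(0,\beta^2I)$. Then $(U,\,Us+e\bmod1)\approx(U,u)$.
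\end{lemma}

\subsection{Pseudorandomness of fractional parts}
For an integer matrix $A$ with $p$ columns, let $\mathcal T(A)$ be the image of the real kernel of $A$ in $\T^p$. It is a subtorus. If the columns of an integer matrix $S$ span $\ker A$, then $u\mapsto Su\bmod1$ is a surjective homomorphism onto $\mathcal T(A)$, so it maps a uniform $u$ to a uniform element of $\mathcal T(A)$. Such a matrix, with entries of polynomial bit length, is found by Gaussian elimination. Hence the uniform law on $\mathcal T(A)$ can be sampled efficiently.

For the rest of this section, fix $\rho\in(\kappa,1]$, let $A$ be an $m\times p$ Bernoulli matrix, and set
\[
p=\lfloor\rho n\rfloor,\qquad\gamma^2=\ell\log^5n .
\]

\begin{theorem}\label{thm:frac}
Assume $\LWE(\ell)$. Given $A$, let $\zeta\sim\N(0,\gamma^2I_p)$ and let $\eta$ be an independent uniform element of $\mathcal T(A)$. Then
\[
(A,\;A\zeta,\;\zeta\bmod1)\;\approx\;(A,\;A\zeta,\;\zeta+\eta\bmod1).
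\]
\end{theorem}

Let $\rd{z}$ denote entrywise rounding to the nearest integer, and let $\{z\}=z-\rd z$, which depends only on $z\bmod1$. With $A^+$ the pseudoinverse, define the efficient randomized map
\[
\Sim(A,y)=y-A\{A^+y+\eta\}.
\]
It acts on a matrix column by column, with an independent $\eta$ for each column.

\begin{corollary}\label{cor:sim}
Assume $\LWE(\ell)$. Let $\mu$ be any deterministic matrix with $p$ rows, a fixed number of columns, and entries bounded by $n^{O(1)}$. Let $Z$ be $\mu$ plus i.i.d.\ $\N(0,\gamma^2)$ entries. Then
\[
(A,\;A\rd Z)\;\approx\;(A,\;\Sim(A,AZ)).
\]
\end{corollary}
\begin{proof}
For a column $z$ of $Z$, we have $A\rd z=Az-A\{z\}$. By Theorem~\ref{thm:frac}, this may be replaced by $Az-A\{z+\eta\}$. Since $z-A^+Az\in\ker A$, translation invariance of the uniform law lets us replace $z+\eta$ by $A^+Az+\eta$. Given $A$, the columns are independent and can be sampled efficiently, so we may treat them one at a time.
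\end{proof}

\subsection{The reduction}
We use the parameters
\[
\delta=\frac{\rho-\kappa}{5},\quad k=\lceil\ell\log^2n\rceil,\quad L=\Big\lfloor\frac{\delta n}{2k}\Big\rfloor,\quad n_0=p-2kL,\quad N=n_0-m,\quad\nu^2=k\log^2n .
\]
For large $n$ we have $n_0\ge m+3\delta n$, $L\ge n^{0.8}$ and $\nu\le n^{0.1}$. Also $\nu=o(\gamma)$.

We need three ingredients. Let $\varphi_V$ be the density of $\N(0,V)$. Let $\D(u+\Z^j,V)$ be the law on $u+\Z^j$ whose weights are proportional to $\varphi_V$. The first ingredient is the smoothing bound and sampler of~\cite{GPV}; see also~\cite[Lemmas 2.3 and 2.5]{BLPRS}. We apply them to the lattice $V^{-1/2}\Z^j$, together with Poisson summation.

\begin{lemma}\label{lem:gauss}
Let $j\le n$, and let $V\succ0$ be such that the diagonal entries of $V^{-1}$ are $O(\log^{-2}n)$. Then $\sum_{z\in\Z^j}\varphi_V(u+z)=1\pm n^{-\omega(1)}$ uniformly in $u\in\R^j$, and $\D(u+\Z^j,V)$ can be sampled efficiently.
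\end{lemma}

The other two ingredients are proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:kernel}
There is a constant $C_0$ such that an $m\times n_0$ Bernoulli matrix $A_0$ has the following properties w.h.p.
\begin{itemize}
\item[(i)] $A_0\Z^{n_0}=\Z^m$.
\item[(ii)] $\ker A_0$ is spanned by the columns of a matrix $S\in\Z^{n_0\times N}$ with $\|S\|\le n^{C_0}$.
\item[(iii)] $\|A_0^+\|\le C_0/\sqrt n$.
\end{itemize}
\end{proposition}

We call such an $A_0$ \emph{good}. We call $v\in\Z^L$ \emph{typical} if $L\nu^2/2\le\|v\|^2\le2L\nu^2$, $\|v\|_\infty\le\nu\log n$, and at least $L/(10\nu)$ entries of $v$ equal $1$. By standard tail bounds, a draw from $\D(\Z^L,\nu^2I)$ is typical except with negligible probability.

\begin{proposition}\label{prop:llt}
Let $v$ be typical, let $\sigma^2=2\alpha(1-\alpha)\|v\|^2$, and let $a',a''$ be independent Bernoulli vectors. The squared Hellinger distance between the law of $\langle a'-a'',v\rangle$ and $\D(\Z,\sigma^2)$ is $O(L^{-2}\log^{24}n)$.
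\end{proposition}

Fix a good $A_0$ and its matrix $S$. Both are built into the circuit. Let $K=\ker A_0$, let $P$ be the orthogonal projector onto $K$, and let $\beta=n^{-C_0}$. Vectors and matrices indexed by the first $n_0$ coordinates are padded with zeros when needed. On input $(U,u)\in\T^{N\times k}\times\T^N$, where $U$ has columns $U_j$, the reduction proceeds as follows.

\begin{enumerate}
\item For each $j\le k$, draw $v_j\sim\D(\Z^L,\nu^2I)$, and put
\[
\sigma_j^2=2\alpha(1-\alpha)\|v_j\|^2,\qquad V_j^{-1}=\frac{A_0^\top A_0}{\sigma_j^2}+\frac{P}{\log^2n}.
\]
\item Draw $E_j\sim\D(SU_j+\Z^{n_0},V_j)$ and put $w_j=A_0E_j$. Since $A_0S=0$, we have $w_j\in\Z^m$.
\item Draw $m\times L$ Bernoulli matrices $A_j',A_j''$ conditioned on $(A_j'-A_j'')v_j=w_j$. Put
\[
A'=[A_1'|\cdots|A_k'],\qquad A''=[A_1''|\cdots|A_k''],\qquad A=[A_0\,|\,A'\,|\,A''].
\]
\item Draw $g\sim\N(0,\;\gamma^2I_p-\nu^2MM^\top-\Xi)$, where
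\[
M=\begin{pmatrix}A_0^+(A'-A'')\\-I_{kL}\\I_{kL}\end{pmatrix},\qquad\Xi=\nu^2P+\beta^2SS^\top .
\]
\item Output $(A,\;Ag,\;g+Su\bmod1)$.
\end{enumerate}

The reduction aborts if some $v_j$ is not typical, if a conditioning event in Step~3 is empty, or if $\|A'-A''\|>C\sqrt n$ for a large constant $C$. Otherwise all steps are well defined and efficient. Indeed, $\sigma_j^2=\Omega(n\log^2n)$, so the diagonal entries of $V_j^{-1}$ are at most $m/\sigma_j^2+\log^{-2}n=O(\log^{-2}n)$, and Lemma~\ref{lem:gauss} applies in Step~2. Step~3 is done row by row, by dynamic programming over the polynomially many possible partial sums. In Step~4 we have $\|M\|=O(1)$ and $\|\Xi\|\le\nu^2+1$, so the covariance is positive definite.

Step~2 is a form of the modulus switching of~\cite{BLPRS}, with $\mathcal T(A_0)$ as the target group. Step~4 is the covariance correction of~\cite{Pei}.

\subsection{Analysis of the reduction}
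When the input is an LWE instance, the secret defines a Gaussian vector in $\ker A$. The reduction does not know this vector, but it knows its fractional part.

\begin{proposition}\label{prop:law}
Suppose that $u=Us+e\bmod1$, with $U,s,e$ as in Lemma~\ref{lem:sign}. Then the output is within total variation $o(1)$ of the law of $(A,A\zeta,\zeta\bmod1)$ in Theorem~\ref{thm:frac}, conditioned on the first $n_0$ columns being $A_0$. The bound is uniform over good $A_0$.
\end{proposition}

\begin{proof}
\emph{The law of $E_j$.} Condition on typical vectors $v_j$. By Proposition~\ref{prop:kernel}(i), the group $\Gamma=K+\Z^{n_0}$ is the disjoint union of the affine spaces $A_0^+w+K$ over $w\in\Z^m$. Its Haar measure is Lebesgue measure on each of them. The point $SU_j\bmod1$ is uniform on $\mathcal T(A_0)=\Gamma/\Z^{n_0}$. Hence $E_j$ has a density on $\Gamma$ proportional to
\[
t\longmapsto\frac{\varphi_{V_j}(t)}{\sum_{z\in\Z^{n_0}}\varphi_{V_j}(t+z)} .
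\]
The denominator is $1\pm n^{-\omega(1)}$ by Lemma~\ref{lem:gauss}. The numerator is proportional to
\[
\exp\Big(-\frac{\|A_0t\|^2}{2\sigma_j^2}\Big)\exp\Big(-\frac{\|Pt\|^2}{2\log^2n}\Big).
\]
Thus, up to negligible total variation, $w_j$ has i.i.d.\ $\D(\Z,\sigma_j^2)$ entries, and $PE_j\sim\N(0,P\log^2n)$ is independent of $w_j$. These pairs are independent over $j$.

\emph{The law of $A$.} Replace the law of each of the $mk$ entries of $w_1,\dots,w_k$ by the corresponding law of $\langle a'-a'',v_j\rangle$. Squared Hellinger distance is subadditive over products. By Proposition~\ref{prop:llt}, the replacement costs a squared Hellinger distance of
\[
O(mkL^{-2}\log^{24}n)=O(k^3n^{-1}\log^{24}n)=o(1),
\]
and hence total variation $o(1)$. After the replacement, Step~3 produces unconditioned Bernoulli matrices. We may therefore assume that the families $(v_j)$, $(A',A'')$ and $(PE_j)$ are independent of each other and of $(s,e)$, and that
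\[
E_j=A_0^+(A_j'-A_j'')v_j+PE_j .
\]
The matrix $A'-A''$ has i.i.d.\ bounded centered entries, so its norm is $O(\sqrt n)$ w.h.p. The abort probability is therefore $o(1)$.

\emph{The hidden kernel vector.} Let
\[
x=(s_1v_1,\dots,s_kv_k)\in\Z^{kL},\qquad\xi=\Big(\sum_{j}s_jE_j+Se,\;-x,\;x\Big)\in\R^p .
\]
Then $A\xi=\sum_js_jw_j-(A'-A'')x=0$. Since $E_j\equiv SU_j\pmod1$, we also have $\xi\equiv S(Us+e)\equiv Su\pmod1$. So, with $\zeta=\xi+g$, the output equals $(A,A\zeta,\zeta\bmod1)$.

\emph{The law of $\zeta$ given $A$.} We have $\xi=Mx+\sum_js_jPE_j+Se$. The laws of $v_j$ and $PE_j$ are symmetric. Hence, given $A$, we have $x\sim\D(\Z^{kL},\nu^2I)$ and, independently, $\sum_js_jPE_j+Se\sim\N(0,\Xi)$. Thus $\zeta$ is $Mx$ plus an independent Gaussian vector with covariance $\Omega=\gamma^2I-\nu^2MM^\top\succeq\gamma^2I/2$. Completing the square gives
\[
\varphi_{\nu^2I}(x)\,\varphi_\Omega(y-Mx)=\varphi_{\gamma^2I}(y)\,\varphi_V(x-VM^\top\Omega^{-1}y),\qquad V^{-1}=\nu^{-2}I+M^\top\Omega^{-1}M .
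\]
Here $\|V^{-1}\|=O(\nu^{-2})$. Sum over $x\in\Z^{kL}$, and apply Lemma~\ref{lem:gauss} to $V$ and to $\nu^2I$. The density of $\zeta$ given $A$ is then $(1\pm n^{-\omega(1)})\varphi_{\gamma^2I}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Let $\mathcal P$ be the law of $(A,A\zeta,\zeta\bmod1)$. For a set $J$ of $n_0$ columns, let $R_J$ be the efficient operation that adds an independent uniform element of $\mathcal T(A_J)$ to the third component. It leaves an aborted output unchanged. We first show that $\mathcal P\approx R_J\mathcal P$. By symmetry we may take $J=\{1,\dots,n_0\}$.

Suppose that a circuit distinguishes these laws with advantage $\eps>0$ for infinitely many $n$. By Proposition~\ref{prop:kernel} and averaging, there is then a good $A_0$ for which it distinguishes $\mathcal P_0$ from $R_J\mathcal P_0$ with advantage $\eps/2$. Here $\mathcal P_0$ is $\mathcal P$ conditioned on $A_J=A_0$. Let $\mathcal Q$ be the output law of the reduction on a uniform input $(U,u)$. Lemma~\ref{lem:sign} and Proposition~\ref{prop:law} give $\mathcal P_0\approx\mathcal Q$. On a uniform input, $Su$ is uniform on $\mathcal T(A_0)$ and independent of Steps 1--4, so $R_J\mathcal Q=\mathcal Q$. Therefore
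\[
\mathcal P_0\approx\mathcal Q=R_J\mathcal Q\approx R_J\mathcal P_0,
\]
a contradiction.

Now take two such sets $J,J'$ with disjoint complements. Then $\mathcal P\approx R_J\mathcal P\approx R_JR_{J'}\mathcal P$. Since $|J\cap J'|\ge m+2\delta n$, the matrix $A_{J\cap J'}$ has rank $m$ w.h.p.\ (see the start of Appendix~\ref{app:kernel}). Write any $h\in\ker A$ as $h_1+h_2$, with $h_1$ supported on $J$ and $h_2$ on $J'$. Choose $f$ supported on $J\cap J'$ with $Af=Ah_1$. The decomposition $h=(h_1-f)+(h_2+f)$ shows that $\ker A=\ker A_J+\ker A_{J'}$. Hence $R_JR_{J'}$ adds a uniform element of $\mathcal T(A)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analysis of the hard phase}
We return to the $m\times n$ design. We compare unbounded decoders, efficient decoders, and decoders tailored to the design.

\subsection{Identifiability}
The following is the argument of Erd\H{o}s and R\'enyi~\cite{ER}. It does not require $m$ to be linear in $n$.

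\begin{proposition}\label{prop:id}
If $m\ge5n\log(2b+1)/\log n$, then w.h.p.\ $x\mapsto Ax$ is injective on $\{0,\dots,b\}^n$.
\end{proposition}
\begin{proof}
Let $\bar\alpha=\max(\alpha,1-\alpha)$. By the Littlewood--Offord inequality, a vector in $\{-b,\dots,b\}^n$ with $w\ge1$ nonzero entries lies in $\ker A$ with probability at most $\min(\bar\alpha,C/\sqrt w)^m$. Splitting at $w=\sqrt n$, the expected number of such kernel vectors is at most
\[
\big(n(2b+1)\big)^{\sqrt n}\,\bar\alpha^m+(2b+1)^n(Cn^{-1/4})^m=o(1).\qedhere
\]
\end{proof}

\subsection{The mean squared error of efficient estimators}
Let $X_r$ denote the $r$th column of $X$.

\begin{theorem}\label{thm:mse}
Assume $\LWE(\ell)$, and let $\ell\log^6n\le b\le n$. Fix $\kappa<1$ and $\eps>0$. Every efficient estimator $\hat x=\hat x(A,Y)\in\R^n$ satisfies, w.h.p.,
\begin{align*}
\tfrac1n\|\hat x-X_r\|^2&\ge(1-\kappa-\eps)\,b\,\pi_r(1-\pi_r)&&\text{in the histogram model, for each $r$,}\\
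\tfrac1n\|\hat x-X\|^2&\ge(1-\kappa-\eps)\,b^2/\log^2n&&\text{in the additive model.}
\end{align*}
In particular, efficient exact recovery has probability $o(1)$ in both models.
\end{theorem}

The first bound is sharp. The error of the least squares estimator $b\pi_r\one+A^+(Y_r-b\pi_rA\one)$ is, up to sign, the projection of $X_r-b\pi_r\one$ onto $\ker A$. Its mean squared error is therefore $(1-\kappa+o(1))\,b\,\pi_r(1-\pi_r)$.

This is also the prediction of SE. For large $b$ the prior approaches a Gaussian law with some covariance $\Sigma$. For that prior the SE map of~\cite{AMP} becomes $V\mapsto\kappa^{-1}(\Sigma^{-1}+V^{-1})^{-1}$. Starting from a multiple of $\Sigma$, the iterates are $a_t\Sigma$ with $a_{t+1}=\kappa^{-1}a_t/(1+a_t)$, and the error covariance $\kappa a_t\Sigma$ converges to $(1-\kappa)\Sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:mse}]
In the histogram model, discard one category other than $r$. Its observations can be computed from the others. In the additive model put $r=1$. We may assume $\eps<1-\kappa$. Let $\rho=1-\eps/2$.

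\emph{The prior contains a rounded Gaussian.} We claim that, up to negligible total variation, the law of a row is a mixture that gives weight at least $1-\eps/4$ to the law of $\rd{\theta+g}$. Here $g\sim\N(0,\Sigma)$, the center $\theta$ is independent of $g$, and $\lambda_{\min}(\Sigma)/\gamma^2\to\infty$.

In the histogram model, let $\theta$ and $\Sigma$ be the mean and covariance of a row. Then $\lambda_{\min}(\Sigma)\ge cb$ and $\Sigma_{rr}=b\pi_r(1-\pi_r)$. Consider an integer point $z$ with $\|z-\theta\|\le\sqrt b\log n$. By Stirling's formula, its multinomial probability is $(1+O(b^{-1/2}\log^3n))\,\varphi_\Sigma(z-\theta)$. The rounded Gaussian satisfies the same estimate, and it has negligible mass outside this ball. Since $b\ge\log^7n$, the claim follows.

In the additive model, let $\Sigma=b^2/\log^2n$, and let $\theta$ be uniform on the integers in $[\eps b/10,\,b-\eps b/10]$. Every atom of $\rd{\theta+g}=\theta+\rd g$ has mass at most $(1+o(1))/((1-\eps/5)b)$, and its mass outside $[0,b]$ is negligible. The claim follows again.

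\emph{Passing to the simulated experiment.} W.h.p., at least $p=\lfloor\rho n\rfloor$ rows come from the rounded Gaussian component. Let $J$ be the first $p$ of them. Condition on $J$, on the matrix $\Theta$ of their centers, on the other rows of $X$, and on the columns of $A$ outside $J$. The restriction $\hat x_J$ is now an efficient function of $(A_J,A_JX_J)$. We can write $X_J=\rd Z$, where $Z$ is $\mu=\Theta+G$ plus i.i.d.\ $\N(0,\gamma^2)$ entries, and $G$ has i.i.d.\ $\N(0,\Sigma-\gamma^2I)$ rows. Consider the event
\[
\mathcal E=\big\{\|\hat x_J-\mu_r\|^2\le(\rho-\kappa-\eps/4)\,n\,\Sigma_{rr}\big\}.
\]
The entries of $\mu$ are w.h.p.\ at most $n^2$ in absolute value, and for each fixed such $\mu$ the event can be tested efficiently. By Corollary~\ref{cor:sim}, its probability changes by $o(1)$ when $A_JX_J$ is replaced by $\Sim(A_J,A_JZ)$. This bound is uniform in $\mu$ and in the conditioning, because the worst choice for each $n$ can be built into the circuit.

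\emph{The simulated experiment.} Here $\hat x_J$ depends on $G$ only through $A_JG$. Let $\Pi$ be the orthogonal projector onto $\ker A_J$, which has rank at least $p-m$. Given $A_J$, the Gaussian matrices $\Pi G$ and $A_JG$ are independent. Therefore
\[
\|\hat x_J-\mu_r\|^2\ge\|\Pi(\hat x_J-\Theta_r)-\Pi G_r\|^2,
\]
and the right side stochastically dominates $(\Sigma_{rr}-\gamma^2)\chi^2_{p-m}$. Since $\gamma^2=o(\Sigma_{rr})$, the event $\mathcal E$ has probability $e^{-\Omega(n)}$ in this experiment.

It follows that $\mathcal E$ has probability $o(1)$ in the real experiment. Finally, $\|\rd{Z_r}-\mu_r\|^2=O(n\gamma^2)=o(n\Sigma_{rr})$ w.h.p. The triangle inequality completes the proof.
\end{proof}

Since the probability in the simulated experiment is exponentially small, the same proof covers algorithms that output polynomially many candidates. In particular, the theorem still holds if the histogram of the whole population is revealed, as it is in~\cite{AMP}, because one can try all of its possible values.

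\subsection{The case of a fixed design, and a converse}
Let $\lambda_1(\Lambda)$ be the length of a shortest nonzero vector of a lattice $\Lambda$. In \emph{$\theta$-bounded distance decoding} ($\theta$-BDD), one must find the closest lattice point to a target lying within distance $\theta\lambda_1(\Lambda)$ of $\Lambda$. Dadush, Regev and Stephens-Davidowitz~\cite{DRS} prove the following. For $\theta\le1/4$ and any lattice of rank at most $n$, unlimited preprocessing of the lattice produces advice with which $\theta$-BDD is solved on all targets. The advice length and running time are $\exp(O(\theta^2n))$ times a polynomial in the input size. We combine this with a bound proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:short}
For every fixed $\eps>0$, w.h.p.\ $\lambda_1(\ker A\cap\Z^n)\ge n^{\frac1{2(1-\kappa)}-\eps}$.
\end{proposition}

\begin{theorem}\label{thm:upper}
The following hold w.h.p.\ over $A$.
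\begin{itemize}
\item[(i)] Let $b=n^{o(1)}$ and fix $\eps>0$. There is a circuit depending on $A$, of size
\[
n^{O(1)}\exp\Big(n^{\frac{1-2\kappa}{1-\kappa}+\eps}\Big),
\]
that recovers every $x\in\{0,\dots,b\}^n$ from $Ax$.
\item[(ii)] Suppose that, for some constant $c>0$, $N^{-c}$-BDD can be solved in polynomial time on all lattices of rank $N$. If $\kappa>1-1/(2c+3)$ and $b\le n$, then a polynomial-time algorithm recovers every $x\in\{0,\dots,b\}^n$ from $(A,Ax)$.
\end{itemize}
\end{theorem}
\begin{proof}
Using the Hermite normal form, compute a basis of $\Lambda=\ker A\cap\Z^n$ and an integer vector $t$ with $At=Ax$. Then $t-x\in\Lambda$, and the orthogonal projection of $t$ onto $\ker A$ is within distance $\|x\|\le b\sqrt n$ of $t-x$. By Proposition~\ref{prop:short}, recovering $x$ is an instance of $\theta$-BDD on $\Lambda$ with
\[
\theta=b\,n^{\frac12-\frac1{2(1-\kappa)}+\eps'},
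\]
for any fixed $\eps'>0$. In case (i), for small $\eps'$ we have $\theta=o(1)$ and $\theta^2n=n^{\frac{1-2\kappa}{1-\kappa}+2\eps'+o(1)}$. In case (ii), for small $\eps'$ we have $\theta\le n^{-c}$.
\end{proof}

For polylogarithmic $b$ and $1/2<\kappa<1$, almost every design thus has a decoder of polynomial size. By Theorem~\ref{thm:mse}, under subexponential LWE, such a decoder cannot be computed efficiently from the design. For $b=1$, part (i) shows that once the design has been preprocessed, the $\HQP$ is not exponentially hard at any positive rate.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
Exact histograms of random dense pools of small groups determine the data at vanishing rates. Yet, unless worst-case lattice problems admit unexpectedly fast algorithms, no efficient method improves on least squares at any rate below one. This establishes, for grouped data, the hard phase and the resistance to reconstruction suggested in~\cite{AMP}.

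The main open problem is hardness for bounded $b$. Our hidden kernel vector is a sum of $k$ rounding errors, where $k$ is the length of the LWE secret, so its entries necessarily grow with $n$. It would also be interesting to remove the advice $S$, which makes the reduction non-uniform, and to decide whether the rate $1/2$ in Theorem~\ref{thm:upper} is optimal for growing $b$.

\appendix
\section{Omitted proofs}\label{app}
Throughout, $\bar\alpha=\max(\alpha,1-\alpha)$.

\subsection{Proof of Lemma~\ref{lem:sign}}
Use the assumption with noise level $\beta_0=\beta/n^2$, and keep $N$ rows of $B$. Replacing one column at a time, $U$ is indistinguishable from $BT/q+F\bmod1$ with advantage at most $k/n=o(1)$. Here $T\in\Z_q^{\ell\times k}$ is uniform and $F$ has i.i.d.\ $\N(0,\beta_0^2)$ entries. After this replacement, $Us+e$ becomes $BTs/q+Fs+e$.

Let $f\sim\N(0,\beta_0^2I)$ be independent. W.h.p.\ $\|Fs-f\|=o(\beta)$. So, conditionally on everything except $e$, replacing $Fs+e$ by $f+e$ costs $o(1)$ in total variation. Now $s$ appears only through $Ts$. Since $q$ is an odd prime, $s\mapsto Ts$ is a universal hash family on $\{\pm1\}^k$, and $q^\ell/2^k=o(1)$. By the leftover hash lemma, we may replace $Ts$ by an independent uniform $t\in\Z_q^\ell$ at cost $o(1)$.

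We are left with the $k+1$ columns of $[BT/q+F\mid Bt/q+f]$, the last one shifted by the independent vector $e$. Replacing these columns by uniform ones costs advantage at most $(k+1)/n$. \qed

\subsection{Proof of Proposition~\ref{prop:kernel}}\label{app:kernel}
Over any field, a Bernoulli vector lies in a given subspace of codimension $j$ with probability at most $\bar\alpha^j$, because some $j$ of its coordinates are then determined by the others. Expose the rows one at a time. An $m\times n'$ Bernoulli matrix then has rank $m$ over that field, except with probability at most $m\bar\alpha^{n'-m}$. Let $H=\lceil n^{1/\delta}\rceil$. By a union bound, w.h.p.\ $A_0$ has rank $m$ over $\R$ and modulo every prime up to $H$.

Part (iii) follows from~\cite[Theorem~1]{Tik}. That theorem says that an $n_0\times m$ matrix with $n_0\ge(1+c)m$ and i.i.d.\ entries from a fixed non-degenerate law, not necessarily centered, has smallest singular value $\Omega(\sqrt{n_0})$ with probability $1-e^{-\Omega(n_0)}$.

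Part (i) is known~\cite{NP}, and statements like (ii) for much wider discrete Gaussian matrices appear in~\cite{AGHS,AR}. We derive both parts from a single claim. Let $\tn\cdot$ be the $\ell_\infty$ distance to the integer vectors, and let $\eps_0=1/(n^5H)$. We claim that w.h.p.\ there is an integer $1\le h\le H$ such that, for all $\theta\in\R^m$,
\begin{equation}\label{eq:claim}
\tn{A_0^\top\theta}\le\eps_0\quad\Longrightarrow\quad\tn{h\theta}\le n^{-2}.
\end{equation}

\paragraph{Step 1: many vectors are bounded combinations of the columns}
Any $t$ vectors in $\{0,1\}^m$, with $m+\delta n\le t\le n$, satisfy a nontrivial integer relation with coefficients bounded by $H$. Indeed, there are $(H+1)^t$ combinations with coefficients in $\{0,\dots,H\}$, and they take at most $n^m(H+1)^m<(H+1)^t$ values.

Let $a_1,a_2,\dots$ be the columns of $A_0$, let $\mathsf P$ be their law, and let $n_1=n_0-\lfloor\delta n\rfloor\ge m+2\delta n$. Let $G_i$ be the set of $a\in\{0,1\}^m$ such that $ha=\sum_{j\le i}c_ja_j$ for some integers $1\le h\le H$ and $|c_j|\le H$. The columns with $a_i\notin G_{i-1}$ satisfy no nontrivial relation bounded by $H$, as one sees from the last nonzero coefficient of such a relation. Hence $a_i\in G_{i-1}$ for at least $\delta n$ indices $i\le n_1$. By Azuma's inequality, w.h.p.\ $\sum_{i\le n_1}\mathsf P(G_{i-1})\ge\delta n/2$. The sets $G_i$ increase, so $\mathsf P(G_{n_1})\ge\delta/2$. We can therefore choose one multiplier $h$ that works for all elements of a set $G\subset G_{n_1}$ with $\mathsf P(G)\ge\delta/(2H)$.

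\paragraph{Step 2: reduction to $O(\log n)$ coordinates}
Let $I\subset\{1,\dots,m\}$ be a maximal set such that no two distinct elements of $G$ agree outside $I$. Then $\mathsf P(G)\le\bar\alpha^{|I|}$, so $|I|=O(\log n)$. For $i\notin I$, maximality gives two distinct elements of $G$ that agree outside $I\cup\{i\}$. They must differ at $i$. Their difference is thus $\pm(e_i-F_i)$, where $e_i$ is the $i$th basis vector and $F_i\in\{0,\pm1\}^I$. For $i\in I$ put $F_i=e_i$. Let $F$ be the $m\times|I|$ matrix with rows $F_i$. Note that $h$, $I$ and $F$ depend only on the first $n_1$ columns.

Suppose that $\tn{A_0^\top\theta}\le\eps_0$, and put $\psi=h\theta_I$. Every $a\in G$ satisfies $\tn{\langle a,h\theta\rangle}\le nH\eps_0=n^{-4}$. Hence
\begin{equation}\label{eq:psi}
\tn{h\theta-F\psi}\le2n^{-4},\qquad\tn{A_0^\top F\psi}\le H\eps_0+2n^{-3}\le\eps_1:=3n^{-3}.
\end{equation}

\paragraph{Step 3: the remaining columns force $\psi$ to be small}
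Take a net of $\T^I$ with mesh $\eps_1/n^2$. It has $e^{O(\log^2n)}$ points. Let $\psi'$ be a net point with $\tn{\psi_i'}>4\eps_1$ for some $i\in I$. Flipping the $i$th entry of a column $a$ changes $\langle a,F\psi'\rangle$ by $\pm\psi_i'$. So each of the last $\lfloor\delta n\rfloor$ columns satisfies $\tn{\langle a,F\psi'\rangle}\le2\eps_1$ with probability at most $\bar\alpha$, independently. By a union bound, w.h.p.\ no such net point has $\tn{A_0^\top F\psi'}\le2\eps_1$.

The entries of $A_0^\top F$ are bounded by $m$. Moving $\psi$ to the nearest net point therefore changes $A_0^\top F\psi$ by at most $\eps_1$. Thus every $\psi$ satisfying~\eqref{eq:psi} has $\tn\psi\le5\eps_1$. It follows that $\tn{h\theta}\le2n^{-4}+5|I|\eps_1\le n^{-2}$, which proves~\eqref{eq:claim}.

\paragraph{Step 4: conclusion}
Let $z\in\Z^{n_0}$ satisfy $\|Pz\|\le\eps_0$, and write $z=A_0^\top\theta+Pz$. By~\eqref{eq:claim}, $h\theta=\theta_0+\theta'$ with $\theta_0\in\Z^m$ and $\|\theta'\|_\infty\le n^{-2}$. The integer vector
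\[
hz-A_0^\top\theta_0=A_0^\top\theta'+hPz
\]
has entries of absolute value at most $n^{-1}+n^{-5}$, so it is zero. The two terms on the right are orthogonal. Hence $Pz=0$ and $\theta'=0$.

The dual of $\Lambda=K\cap\Z^{n_0}$ in $K$ is $\Lambda^*=P\Z^{n_0}$, and we have shown that $\lambda_1(\Lambda^*)>\eps_0$. By the transference theorem~\cite{Ban}, a lattice of rank $N$ contains $N$ linearly independent vectors of length at most $N/\lambda_1(\Lambda^*)$. This gives (ii), with $\|S\|\le n^7H$.

If (i) fails, there is $\theta\notin\Z^m$ with $A_0^\top\theta\in\Z^{n_0}$. Applying the above to $z=A_0^\top\theta$ gives $h\theta\in\Z^m$. Some multiple of $\theta$ then has prime order $q'\le H$ in $\T^m$. Multiplying it by $q'$ gives a nontrivial dependence among the rows of $A_0$ modulo $q'$, a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:llt}}
Let $W=\langle a'-a'',v\rangle$ and, for complex $z$,
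\[
\Phi(z)=\E e^{zW}=\prod_{i\le L}\big(1+2\alpha(1-\alpha)(\cosh(zv_i)-1)\big).
\]
If $|z|\le2\log^2n/\sigma$, then $|zv_i|=O(L^{-1/2}\log^3n)$. Since each factor is even in $z$,
\begin{equation}\label{eq:mgf}
\Phi(z)=\exp\big(\sigma^2z^2/2+O(L^{-1}\log^{12}n)\big).
\end{equation}
Let $w$ be an integer with $|w|\le\sigma\log n$, and put $\theta=w/\sigma^2$. Fourier inversion gives
\[
\Pr(W=w)=\frac1{2\pi}\int_{-\pi}^{\pi}\Phi(\theta+\mathrm it)\,e^{-(\theta+\mathrm it)w}\,dt .
\]
For $|t|\le t_0:=\log^2n/\sigma$, equation~\eqref{eq:mgf} shows that the integrand is
\[
e^{-w^2/2\sigma^2}e^{-\sigma^2t^2/2}\big(1+O(L^{-1}\log^{12}n)\big).
\]
Under the exponential tilt by $\theta$, each $a_i'-a_i''$ still takes the values $0$ and $1$ with probabilities bounded below. Hence, for all $t$,
\[
|\Phi(\theta+\mathrm it)|\le\Phi(\theta)\exp\Big(-c\sum_i(1-\cos tv_i)\Big).
\]
For $t_0<|t|\le1/(\nu\log n)$, the sum is at least $t^2\|v\|^2/4\ge c\log^4n$. For $1/(\nu\log n)<|t|\le\pi$, the entries $v_i=1$ alone contribute at least $cL/(\nu^3\log^2n)\ge n^{0.4}$. Also, $\Phi(\theta)e^{-\theta w}\le2e^{-w^2/2\sigma^2}$. The range $|t|>t_0$ therefore has negligible relative contribution, and
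\[
\Pr(W=w)=\big(1+O(L^{-1}\log^{12}n)\big)\,\varphi_{\sigma^2}(w).
\]
By Lemma~\ref{lem:gauss}, the weight of $w$ under $\D(\Z,\sigma^2)$ is $(1\pm n^{-\omega(1)})\varphi_{\sigma^2}(w)$. So the integers with $|w|\le\sigma\log n$ contribute $O(L^{-2}\log^{24}n)$ to the squared Hellinger distance. The remaining integers have negligible mass under both laws, by Hoeffding's inequality and the Gaussian tail bound. \qed

\subsection{Proof of Proposition~\ref{prop:short}}
We adapt the least common denominator method of Rudelson and Vershynin~\cite{RV}. Let $R=n^{1/(2(1-\kappa))-\eps}$. We may take $\eps$ small enough that $R\ge\sqrt n$. We work on the event $\|A-\alpha\one\one^\top\|\le C\sqrt n$, which holds w.h.p. Consider the closed set
\[
\mathcal X=\{x\in\ker A:\ \|x\|\ge\log^2n,\ \dist(x,\Z^n)\le\log n\},
\]
where distances are Euclidean. Suppose that $\ker A$ contains a nonzero integer vector of length below $R$. Then a suitable multiple of it lies in $\mathcal X$ and has length at most $R$.

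Let $x$ be a shortest element of $\mathcal X$, and let $v=\rd x$. Then $\frac12\log^2n\le\|v\|\le2R$. We have
\[
Av=(A-\alpha\one\one^\top)(v-x)+\alpha\langle\one,v-x\rangle\one,
\]
so there is an integer $j$ with $|j|\le n$ and
\begin{equation}\label{eq:near}
\|Av-j\one\|\le C\sqrt n\log n .
\end{equation}
If $2\log^2n/\|v\|\le t\le1/2$, then $\log^2n\le\|tx\|<\|x\|$. Minimality gives $\dist(tx,\Z^n)>\log n$. Thus
\begin{equation}\label{eq:lcd}
\dist(tv,\Z^n)\ge\tfrac12\log n\qquad\text{for all }\ \frac{2\log^2n}{\|v\|}\le t\le\frac12 .
\end{equation}
It remains to show that w.h.p.\ no integer vector with $\frac12\log^2n\le\|v\|\le2R$ satisfies both~\eqref{eq:near} and~\eqref{eq:lcd}.

First suppose that $\|v\|\le\log^4n$. There are $e^{O(\log^9n)}$ such pairs $(v,j)$. By the Paley--Zygmund inequality, each row $a$ satisfies $|\langle a,v\rangle-j|\ge c\|v\|$ with probability at least $c$. Since $\|v\|\ge\frac12\log^2n$, inequality~\eqref{eq:near} has probability $e^{-\Omega(n)}$. A union bound settles this case.

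Now fix $v$ satisfying~\eqref{eq:lcd}, with $D\le\|v\|\le2D$ and $\log^4n\le D\le2R$. By Fourier inversion,
\[
\max_y\Pr(\langle a,v\rangle=y)\le\int_{-1/2}^{1/2}e^{-c\dist(tv,\Z^n)^2}dt\le\frac{4\log^2n}{D}+e^{-c\log^2n}\le\frac{5\log^2n}{D}.
\]
A ball of radius $\varrho$ in $\R^i$ contains at most $(C(1+\varrho/\sqrt i))^i$ integer points. So~\eqref{eq:near} allows at most $(2n+1)(C\log n)^m$ values of $Av$. The union bound over all $v$ at scale $D$ is at most
\[
C^n\Big(1+\frac D{\sqrt n}\Big)^n\Big(\frac{\log^3n}{D}\Big)^m .
\]
For $D\le\sqrt n$, this is at most $C^n(\log n)^{-m}$. For $\sqrt n\le D\le2R$, it is at most
\[
D\Big(\frac{CD^{1-\kappa}\log^3n}{\sqrt n}\Big)^n=n^{-\Omega(n)}.
\]
Summing over the $O(\log n)$ dyadic scales completes the proof. \qed

\end{document}
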